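# Bose-Einstein Condensate in 3d Speckle Disorder to All Orders in the Disorder Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dilute Bose gas in a three-dimensional (3d) laser speckle potential is considered at zero temperature within the Gross-Pitaevskii theory. First, we extend the known second-order results for condensate depletion, superfluid density and sound velocity to every order in $v=V_0/gn$, the ratio of disorder and interaction energies. We prove that the error after order $N$ is at most $(N+1)!\,(B|v|)^{N+1}$, so that optimal truncation is exponentially accurate. For the wave function and the depletion, $B$ does not depend on the speckle or its correlation length. Then we show that the series for the wave function diverges factorially for every speckle considered, so the factorial cannot be removed. Finally, we evaluate the third order for isotropic speckles. It distinguishes blue from red detuning, its contribution to the depletion changes sign with the correlation length, and it breaks the ratio 4/3 between normalfluid density and depletion.

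## I. Introduction

The quantitative theory of dirty bosons in 3d goes back to Huang and Meng [1] and to Giorgini, Pitaevskii and Stringari [2]. They found the depletion, the normalfluid density and the sound velocity of a Bose-Einstein condensate (BEC) to second order in a delta correlated potential. In experiments the disorder is usually a laser speckle [3]. Abdullaev and Pelster [4] evaluated the same three quantities for a 3d isotropic speckle, using the perturbative solution of the Gross-Pitaevskii equation (GPE) [5,6]. Other analytic treatments of correlated disorder [7,8], including the recent Refs. [9,10], also stop at second order. Stronger speckles are treated numerically in Ref. [9].

Less is known about higher orders. Lugan and Sanchez-Palencia noticed cubic contributions in numerical data for a 1d speckle [11]. The closest analytic work is that of Pastukhov [12], who derived formal cubic terms for uncorrelated point impurities. The validity of the weak-disorder expansion itself has been questioned [13]. For a speckle there is a concrete reason for doubt. Its intensity is unbounded, so however small $V_0$ is, a positive fraction of space carries a potential larger than the chemical potential. We know of no published error estimate for the speckle expansion, even at lowest order.

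In this paper we prove
$$\Big\|X-\sum_{l=0}^{N}X_l\,v^l\Big\|_2\le (N+1)!\,(B|v|)^{N+1}\qquad\text{for all }N\ge0. \tag{1}$$
Here $X$ is the exact wave function, depletion, superfluid fraction, compressibility or sound velocity of the infinite Gross-Pitaevskii system. The coefficients $X_l$ follow from an explicit recursion, and $\|\cdot\|_2$ is the root mean square, which for a number is its modulus. For the wave function and the depletion, Eq. (1) holds for all real $v$ with a universal $B$. For the other three quantities it holds for $|v|\le v_0$, where $B$ and $v_0>0$ depend on the speckle spectrum in units of the coherence length.

We begin in Sec. II with the speckle statistics. In Sec. III we define the ground state and bound its density from below. Equation (1) is derived in Sec. IV, and its sharpness in Sec. V. The third order is calculated in Sec. VI, and Sec. VII summarizes the results.

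## II. Statistics of 3d laser speckles

The light amplitude $A(\mathbf x)$ is a stationary circular Gaussian field [3] with
$$\langle A(\mathbf x)A^*(\mathbf 0)\rangle=C_A(\mathbf x)=\int e^{i\mathbf p\cdot\mathbf x}\,d\nu(\mathbf p), \tag{2}$$
where $\langle\cdots\rangle$ is the disorder average. We assume that the probability measure $\nu$ is supported in $|\mathbf p|\le k_0$, and that it gives every ball of radius $r$ a weight of at most $Kr^2$. Then $A$ is smooth and ergodic. Two isotropic examples are:

- the **ball speckle** of Ref. [4], with $\nu$ uniform in $|\mathbf p|\le k_0$;
- the **shell speckle** of Ref. [14], with $\nu$ uniform on $|\mathbf p|=k_0$.

Spherical caps, which describe beams of finite aperture, are admitted as well.

After subtraction of its mean, the potential is $V_0\delta(\mathbf x)$ with $\delta=|A|^2-1$. Blue detuning means $V_0>0$ and red detuning $V_0<0$. A stationary field is a functional of $A$ that commutes with translations, and we write $\|f\|_p=\langle|f|^p\rangle^{1/p}$. As $|A|^2$ is exponentially distributed,
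$$\|\delta\|_2=1,\qquad \|\delta\|_p\le 2p . \tag{3}$$

We need two estimates for rare events. Below, $C$ denotes constants that may depend on $K$ and $k_0$, but not on $v$ or on the order of the expansion.

Let $S_R=\sup_{|\mathbf x|\le R}|A|$ with $R\ge1$. Covering this ball by $CR^3$ unit balls and applying Gaussian concentration of the supremum [15] to each, we get
$$\langle e^{tS_R}\rangle\le CR^3e^{Ct^2},\qquad t\ge0 . \tag{4}$$

Next, fix a smooth real $\chi$ supported in the unit ball with $\int\chi^2=1$. Put $\chi_R(\mathbf x)=R^{-3/2}\chi(\mathbf x/R)$ and $Y_R=\int\chi_R^2|A|^2$. Diagonalization gives $Y_R=\sum_j\lambda_j|Z_j|^2$ with independent standard complex Gaussians $Z_j$ and $\sum_j\lambda_j=1$. The $\lambda_j\geq0$ are the eigenvalues of the kernel $\widehat{\chi^2}(R(\mathbf p-\mathbf p'))$ on $L^2(\nu)$. This kernel decays rapidly for $|\mathbf p-\mathbf p'|>1/R$, so Schur's test yields $\lambda_j\le C_1/R^2$. For $t=R^2/2C_1$ we have $\langle e^{tY_R}\rangle=\prod_j(1-t\lambda_j)^{-1}\le e^{2t}$, and therefore
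$$\mathrm{Prob}(Y_R>4)\le e^{-R^2/C_1}. \tag{5}$$

## III. Ground state of BEC in speckle disorder

### A. Gross-Pitaevskii equation and observables

We measure densities in units of $n$, energies in units of $gn$, and lengths in units of $\xi=\hbar/\sqrt{2mgn}$. Thus $V=v\delta$, and $k_0$ stands for $k_0\xi$. The ground state $\psi\ge0$ minimizes
$$\mathcal E_V[f]=\langle|\nabla f|^2+Vf^2+\tfrac12f^4\rangle$$
among stationary fields with $\langle f^2\rangle=1$.

Existence and uniqueness follow from the usual convexity argument [16]. As a functional of $f^2$, the energy is uniformly convex in $L^2$. Hence a minimizing sequence converges in $L^4$, and its gradients converge weakly in $L^2$. Almost every realization of the minimizer solves the GPE
$$(-\nabla^2+V+\rho-\mu)\psi=0,\qquad \rho=\psi^2 . \tag{6}$$
It is smooth by elliptic regularity, and positive by the strong maximum principle and ergodicity.

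For every compactly supported $h$, Eq. (6) gives
$$\int\big[|\nabla h|^2+(V+\rho-\mu)h^2\big]=\int\rho\,|\nabla(h/\psi)|^2\ge0 . \tag{7}$$
Take $h=\chi_Rf$, average, and let $R\to\infty$. For stationary $f\in L^4$ with $\nabla f\in L^2$ this gives
$$\langle|\nabla f|^2+(V+\rho-\mu)f^2\rangle\ge0 . \tag{8}$$
The choice $f=1$ shows $\mu\le1$. Multiplying Eq. (6) by $\psi$ and averaging shows $\mu\ge1+\|\rho-1\|_2^2-|v|\,\|\rho-1\|_2$. Thus
$$1-v^2/4\le\mu\le1 . \tag{9}$$

As in Ref. [4], the relative depletion is
$$d=(n-n_0)/n=1-\langle\psi\rangle^2 .$$
Let $\Gamma$ be the orthogonal projection onto the closure of the gradients of stationary fields. The superfluid fraction along a unit vector $\mathbf e$ is the response to a phase twist,
$$f_s=\inf\{\langle\rho|\mathbf F|^2\rangle:\ \mathbf F-\mathbf e\in\operatorname{ran}\Gamma\}. \tag{10}$$
The compressibility $\kappa=\partial n/\partial\mu$ is taken as the static linear response
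$$\kappa=2\sup_y\{2\langle\psi y\rangle-Q(y)\},\qquad Q(y)=\langle|\nabla y|^2+(V+3\rho-\mu)y^2\rangle . \tag{11}$$
The Euler equation of (11) is the $\mu$-derivative of the GPE. The sound velocity is the hydrodynamic one [4,9],
$$c^2/c_0^2=f_s/\kappa,\qquad c_0^2=gn/m . \tag{12}$$

### B. Bounds for the density

Equations (10) and (11) are sensitive to regions where $\rho$ is tiny. We now show that these are rare enough. Let $|v|\le1/12$.

We start with an upper bound of Keller-Osserman type [17]. Let $a^2$ be the maximum of $(\mu-V)_+$ on the unit ball, so that $\nabla^2\psi\ge\psi(\psi^2-a^2)$ there. The function $\Phi=a+\sqrt8/(1-|\mathbf x|^2)$ obeys the opposite inequality and diverges at the boundary. Therefore $\psi-\Phi$ has no positive maximum, and $\psi(\mathbf 0)\le a+\sqrt8$. Applying this around each point, we find for $|\mathbf x|\le R$
$$\psi\le M,\qquad V+\rho-\mu\le M^2,\qquad M=C(1+|v|^{1/2}S_{R+1}). \tag{13}$$
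In particular, every moment of $\psi$ is bounded uniformly in $v$.

For the lower bound, fix an integer $R_0$ with $\int|\nabla\chi_{R_0}|^2\le1/8$. If $R\ge R_0$ and $Y_R\le4$, then $\int\chi_R^2V\le1/4$. Equations (7) and (9) now give $\int\chi_R^2\rho\ge1/2$. Hence the mean of $\psi$ over $|\mathbf x|\le R$ is at least $1/(CM)$.

On the other hand, by Eq. (13) the spherical mean $\bar\psi(r)$ obeys $(r\bar\psi)''\le M^2r\bar\psi$. Thus $\bar\psi(r)\le\psi(\mathbf 0)\sinh(Mr)/(Mr)$ for $r\le R$. Together these facts give
$$1/\psi(\mathbf 0)\le CMe^{MR}\le Ce^{2MR}.$$
We use this for the smallest integer $R\ge R_0$ with $Y_R\le4$ and sum over its possible values. The Cauchy-Schwarz inequality and Eqs. (4), (5) yield
$$\langle\rho^{-4}\rangle\le C\sum_{R\ge R_0}R^{3/2}\exp\Big[-\frac{(R-1)^2}{2C_1}+CR+C|v|R^2\Big].$$
Consequently there is $v_0\in(0,1/12]$ such that
$$\|1/\rho\|_4\le C\qquad\text{for }|v|\le v_0 . \tag{14}$$

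## IV. Disorder expansion to all orders

### A. Coefficients

Consider an arbitrary stationary potential $U$. Write its wave function as $\phi=1+w$ and its chemical potential as $1+\tilde\mu$. Let $G=(2-\nabla^2)^{-1}$. The GPE together with $\langle\phi^2\rangle=1$ is equivalent to
$$w=-G(J-\langle J\rangle)-\tfrac12\langle w^2\rangle,\qquad \tilde\mu=\langle J\rangle-\langle w^2\rangle, \tag{15}$$
where
$$J=U+(U-\tilde\mu)w+3w^2+w^3 .$$
Put $\eta=\phi^2-1$. The Euler equations of (10) and (11), and the corresponding extremal values, read
$$\mathbf F=\mathbf e-\Gamma(\eta\mathbf F),\qquad f_s=1+\sum_{j\ge1}(-1)^j\langle\eta\,\mathbf e\cdot(\Gamma\eta)^j\mathbf e\rangle, \tag{16}$$
$$y=G[\phi-(U-\tilde\mu+3\eta)y],\qquad \kappa=2\langle\phi y\rangle . \tag{17}$$
Equation (16) is the weak-contrast series of the theory of composites [18].

Iterating Eqs. (15)–(17) expresses each quantity as a formal series $\sum_lX_l(U,\dots,U)$ of $l$-linear terms. The coefficients in Eq. (1) are $X_l=X_l(\delta,\dots,\delta)$.

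We call such a series *controlled* if
$$\|X_l(U_1,\dots,U_l)\|_r\le x_l\prod_i\|U_i\|_{p_i}\quad\text{whenever}\quad\frac1r=\sum_i\frac1{p_i}\le\frac12, \tag{18}$$
and if the majorant $\sum_lx_lt^l$ has a positive radius of convergence. Here $p_i=\infty$ is allowed, and numbers count as constant fields. By Hölder's inequality, control is preserved by sums, products and averages. It is also preserved when a series without constant term is inserted into a convergent power series.

The kernel of $G$ is positive with integral $1/2$, so $G$ has norm $1/2$ on every $L^p$. Induction on the order in Eq. (15) shows that $w$ and $\tilde\mu$ have as a majorant the solution of
$$x=t+tx+5x^2+x^3,\qquad x(0)=0 .$$
It is analytic near $t=0$ by the implicit function theorem. Equation (17) then gives for $y$ the majorant $(1+x)/(2-t-7x-3x^2)$.

For $f_s$ we use the Calderón-Zygmund inequality, transferred to stationary fields [19]. It states that $\Gamma$ is bounded on $L^p$ for $1<p<\infty$, with a bound depending only on $p$. Let $\gamma$ be a common bound for $4/3\le p\le8$.

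Estimate a term of Eq. (16) from right to left, regarding $\mathbf e$ as an element of $L^4$. Each factor $\eta$ raises the inverse exponent, but the total increase is at most $1/2$. Thus $\Gamma$ acts only on spaces with $4/3\le p\le4$, however high the order is. The $j$-th term therefore has the majorant $\gamma^j(2x+x^2)^{j+1}$.

Hence the series for $\phi$, $d$, $f_s$, $\kappa$ and $c/c_0$ are controlled, and
$$x_l\le B_0^{\,l+1} \tag{19}$$
with a universal $B_0\ge1$.

### B. Bounded reference potential

It follows that all these series converge for $\|U\|_\infty\le\varepsilon$, where $\varepsilon\le1/(2B_0)$ is a sufficiently small universal number. Their sums solve Eqs. (15)–(17). We mark them by primes, except for $\phi$, and set $\rho'=\phi^2$. For small $\varepsilon$ we have
$$\tfrac12\le\phi,\ f_s',\ \kappa'\le2,\qquad\|y'\|_\infty\le1,\qquad\|\mathbf F'\|_8\le2 .$$
The gradients of $\phi$ and $y'$ are bounded, because $\nabla G$ has an integrable kernel.

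We now remove the bright speckle grains: let $U=V$ where $|V|\le\varepsilon$, and $U=0$ elsewhere. For each integer $j\ge1$ we have $|V-U|\le\varepsilon^{1-j}|V|^j$, so Eq. (3) gives
$$\beta\equiv\|V-U\|_2\le\|V-U\|_4\le\varepsilon^{1-j}(8j|v|)^j . \tag{20}$$
The effect of the removed grains is estimated without perturbation theory.

*Wave function and depletion.* For normalized $f$,
$$\mathcal E_U[f]-\mathcal E_U[\phi]=\langle|\nabla f|^2+(U+\rho'-\mu')f^2\rangle+\tfrac12\|f^2-\rho'\|_2^2 .$$
The first term is nonnegative, by the argument that led to Eq. (8). Since $\mathcal E_V[\psi]\le\mathcal E_V[\phi]$, the choice $f=\psi$ gives $\frac12\|\rho-\rho'\|_2^2\le\langle(U-V)(\rho-\rho')\rangle$. Therefore, for all $v$,
$$\|\rho-\rho'\|_2\le2\beta,\qquad\|\psi-\phi\|_2\le4\beta,\qquad|d-d'|\le8\beta . \tag{21}$$

*Superfluid fraction.* Let $|v|\le v_0$. With $\mathbf F'$ as a trial field in Eq. (10),
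$$f_s\le f_s'+\|\rho-\rho'\|_2\|\mathbf F'\|_4^2 .$$
The current $\mathbf j=\rho'\mathbf F'$ obeys $\Gamma\mathbf j=0$, so $\langle\mathbf j\cdot\mathbf F\rangle=f_s'$ for every admissible $\mathbf F$. Averaging the inequality $\rho|\mathbf F|^2\ge2\mathbf j\cdot\mathbf F-|\mathbf j|^2/\rho$ gives
$$f_s\ge f_s'-\Big\langle|\mathbf F'|^2\frac{\rho'(\rho'-\rho)}{\rho}\Big\rangle\ge f_s'-4\|\mathbf F'\|_8^2\,\|1/\rho\|_4\,\|\rho-\rho'\|_2 .$$
With Eq. (14) we obtain $|f_s-f_s'|\le C\beta$.

*Compressibility.* Testing each of the two GPEs with the solution of the other gives
$$(\mu-\mu')\langle\psi\phi\rangle=\langle(V-U+\rho-\rho')\psi\phi\rangle .$$
Here $\langle\psi\phi\rangle\ge1-8\beta^2\ge1/2$, because $\beta\le|v|$. Thus $|\mu-\mu'|\le C\beta$. Define
$$T=V-U-\mu+\mu'+3(\rho-\rho'),\qquad b=\psi-\phi-Ty' .$$
Both fields are bounded by $C\beta$ in $L^2$ and by $C$ in $L^4$. Substituting $y=y'+z$ in Eq. (11), we find
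$$\frac{\kappa-\kappa'}2=2\langle(\psi-\phi)y'\rangle-\langle Ty'^2\rangle+\sup_z\{2\langle bz\rangle-Q(z)\}.$$
By Eq. (8), $Q(z)\ge2\langle\rho z^2\rangle$. Hence the supremum lies between zero and
$$\langle b^2/2\rho\rangle\le\|b\|_2\|b\|_4\|1/\rho\|_4\le C\beta .$$

After decreasing $v_0$ so that $f_s,\kappa\ge1/4$, Eq. (12) gives
$$|f_s-f_s'|+|\kappa-\kappa'|+|c-c'|/c_0\le C\beta . \tag{22}$$

### C. Remainder

Put $L=N+1$ and abbreviate $X_l(U,\dots,U)$ by $X_l(U)$. The remainder in Eq. (1) is
$$(X-X')+\sum_{l\ge L}X_l(U)+\sum_{l=1}^{N}\big[X_l(U)-X_l(V)\big]. \tag{23}$$

The first part is at most $C(8L|v|/\varepsilon)^L$, by Eqs. (21), (22), and Eq. (20) with $j=L$.

In the second part we apply Eq. (18) with $L$ arguments in $L^{2L}$ and the others in $L^\infty$. This gives the bound
$$\sum_{l\ge L}B_0^{\,l+1}\varepsilon^{l-L}(4L|v|)^L\le B_0(4L|v|/\varepsilon)^L .$$

In the third part we replace $U$ by $V$ one argument at a time. We take the difference $V-U$ in $L^4$, using Eq. (20) with $j=L-l+1$, and the other arguments in $L^{4l}$. The result is at most
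$$\sum_{l=1}^Nl\,B_0^{\,l+1}\varepsilon^{l-L}(8L|v|)^L\le2B_0(8L|v|/\varepsilon)^L .$$

Since $L^L\le e^LL!$, these three bounds prove Eq. (1). For $\psi$ and $d$ we needed Eq. (21) but not Eq. (22), so $B$ is universal and $v$ is unrestricted.

For $|v|\le1/(eB)$, choose $N+1$ as the integer part of $1/(eB|v|)$. Then Eq. (1) implies
$$\Big\|X-\sum_{l=0}^NX_lv^l\Big\|_2\le\exp\Big(1-\frac{gn}{eB|V_0|}\Big). \tag{24}$$

## V. Divergence of the disorder expansion

We now show that the factorial in Eq. (1) is produced already by a single bright grain. Write $A(\mathbf x)=ZC_A(\mathbf x)+A^\perp(\mathbf x)$, where $Z=A(\mathbf 0)$ is independent of $A^\perp$.

Equation (15) implies $w=G(\tilde\mu-J)$, and the coefficients of $\tilde\mu$ are nonrandom numbers. By induction, the coefficient $\psi_l(\mathbf x)$ is a polynomial in $Z,Z^*$ of degree at most $2l$. Its part of degree $2l$ is $|Z|^{2l}\tau_l(\mathbf x)$, where the nonrandom $\tau_l$ follow from the same recursion with $\delta$ replaced by $|C_A|^2$ and $\tilde\mu$ by zero. In other words, the formal series $\tau=1+\sum_{l\ge1}t^l\tau_l$ solves
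$$\tau^3=\nabla^2\tau+(1-t|C_A|^2)\tau . \tag{25}$$

The Laguerre polynomial $L_l(|Z|^2)$ has unit norm and is orthogonal to all polynomials in $Z,Z^*$ of degree below $2l$. Moreover, $\langle L_l|Z|^{2l}\rangle=(-1)^ll!$. Hence $|\langle L_l\psi_l(\mathbf x)\rangle|=l!\,|\tau_l(\mathbf x)|$, and stationarity gives
$$\|\psi_l\|_2\ge l!\,\sup_{\mathbf x}|\tau_l| . \tag{26}$$

It remains to show that $\sum_lt^l\sup|\tau_l|$ has a finite radius of convergence. We use a growth argument in the spirit of the lemmas of Borel and Clunie [20]. Suppose that the radius is infinite. Then $H(r)=\sup_{|t|=r,\,\mathbf x}|\tau|$ is bounded on bounded intervals.

The Fourier transform of $\tau_l$ is supported in a ball of radius $2lk_0$. Bernstein's inequality and Cauchy's estimate give, for any $h>0$,
$$\sup|\nabla^2\tau_l|\le12\,l^2k_0^2\sup|\tau_l|\le12\,l^2k_0^2\,(re^h)^{-l}H(re^h).$$
Summing over $l$ and inserting into Eq. (25), we get
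$$H(r)^3\le(1+r)H(r)+C_2h^{-3}H(re^h).$$
As $\tau_1=-G|C_A|^2\ne0$, the function $H$ grows at least linearly. So $H(r)^2\ge2(1+r)$ for all large $r$. For such $r$ the choice $h=[2C_2/H(r)]^{1/3}$ yields
$$H(re^h)\ge H(r)^2 .$$
Under iteration $H$ grows doubly exponentially, so the successive steps $h$ have a finite sum. Thus $H$ is unbounded on a bounded interval, which is a contradiction.

Combining Eq. (26) with the upper bound from Eqs. (3), (18) and (19), we conclude that
$$0<\limsup_{l\to\infty}\big(\|\psi_l\|_2/l!\big)^{1/l}<\infty . \tag{27}$$
The expansion of the wave function, on which Ref. [4] is based, therefore diverges in mean square for every speckle of Sec. II and every $V_0\ne0$. Since Eq. (1) bounds $\|\psi_{N+1}\|_2$ as $v\to0$, it is sharp for $\psi$ up to the value of $B$.

For the depletion, the factorial is needed in any bound that is uniform in the correlation length. Let $k_0\to0$ at fixed shape of $\nu$. After rescaling lengths, $G\to1/2$ strongly on each $L^p$ with $p<\infty$. Equation (15) is then solved order by order by $\sqrt{1-v\delta}$.

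Write $1-\sqrt{1-t}=\sum_la_lt^l$, so that $a_l\sim l^{-3/2}/(2\sqrt\pi)$ and $\sum_ja_ja_{l-j}=2a_l$ for $l\ge2$. The moments $D_l=\langle\delta^l\rangle=l!\sum_{i\le l}(-1)^i/i!$ obey $D_1=0$ and $l!/3\le D_l\le l!$ for $l\ge2$. Hence, for $l\ge4$,
$$\lim_{k_0\to0}d_l=2a_lD_l-\sum_{j=2}^{l-2}a_ja_{l-j}D_jD_{l-j}\ge2a_l\big[\,l!/3-2(l-2)!\,\big].$$

## VI. BEC depletion, normalfluid density and sound velocity in third order

### A. Arbitrary correlation length

Let $\nu$ be isotropic. By Wick's theorem,
$$\langle\delta(\mathbf x_1)\delta(\mathbf x_2)\rangle=C_A(\mathbf x_{12})^2,\qquad\langle\delta(\mathbf x_1)\delta(\mathbf x_2)\delta(\mathbf x_3)\rangle=2C_A(\mathbf x_{12})C_A(\mathbf x_{23})C_A(\mathbf x_{31}),$$
with $\mathbf x_{ij}=\mathbf x_i-\mathbf x_j$. In Fourier space, each cubic average is thus twice an average over triangles whose vertices are three independent wave vectors drawn from $\nu$. We denote that average by an overline. The triangle has sides $k_1,k_2,k_3$, and $\theta$ is the angle between the first two. We put
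$$g_i=\frac1{k_i^2+2n},$$
where $n=1$ is set after any differentiation.

With $u=G\delta$, Eq. (15) gives $\psi_1=-u$ and $\psi_2=G(\delta u-3u^2)+\text{const}$. Since $d$ is the variance of $\psi$, we have $d_2=\langle u^2\rangle$ and $d_3=2\langle(Gu)(3u^2-\delta u)\rangle$. Therefore
$$d=v^2\,\overline{g_1^2}+4v^3\,\overline{g_1^2g_2(3g_3-1)}+O(v^4). \tag{28}$$

For the normalfluid fraction $f_n=1-f_s$, we average Eq. (16) over three orthogonal directions $\mathbf e$. The term $j=1$ contributes
$$\tfrac13\langle\eta^2\rangle=\tfrac43d-\tfrac43v^3\langle u^3\rangle+O(v^4).$$
In the term $j=2$ we may put $\eta=-2vu$, which gives $\frac{16}3v^3\,\overline{g_1g_2g_3\cos^2\theta}$. The sum is
$$f_n=\tfrac43d+\tfrac83v^3\,\overline{g_1g_2g_3\cos2\theta}+O(v^4). \tag{29}$$

For the compressibility we use $1/\kappa=\partial_n^2\mathcal E$. This holds for small bounded potentials, where all series converge, and the resulting identity between coefficients extends to $\delta$ by Eq. (18). With $\psi=\sqrt n(1+w)$ and $\langle2w+w^2\rangle=0$, the energy is
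$$\mathcal E=\tfrac12n^2+n\langle|\nabla w|^2+2nw^2+2Vw+Vw^2+2nw^3+\tfrac12nw^4\rangle .$$
The first three terms in the bracket are stationary at $w=-v(2n-\nabla^2)^{-1}\delta$, so this $w$ determines $\mathcal E$ through third order:
$$\mathcal E=\tfrac12n^2-v^2n\,\overline{g_1}+2v^3n\,\overline{g_1g_2(1-2ng_3)}+\cdots .$$
Differentiating twice and using Eqs. (12), (28) and (29), we obtain
$$\frac c{c_0}=1+2v^2\,\overline{g_1^2\big(\tfrac23-2g_1\big)}+c_3v^3+O(v^4), \tag{30}$$
$$c_3=\partial_n^2\Big[n\,\overline{g_1g_2(1-2ng_3)}\Big]-\tfrac83\,\overline{g_1^2g_2(3g_3-1)}-\tfrac43\,\overline{g_1g_2g_3\cos2\theta}. \tag{31}$$

The remainders in Eqs. (28)–(30) are bounded by Eq. (1). The quadratic terms are the known ones [2,4,9]. The general integral for $c/c_0$ displayed in Ref. [4] lacks the factor 2 of Eq. (30), although the delta correlated limit given there is correct. As a check on the cubic terms, replace the triangle distribution by the flat three-point spectrum of point impurities. The integrands for $d$, $f_n$ and $\mathcal E$ then become those of Ref. [12], apart from the coupling renormalization made there.

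For the shell speckle, the kernel $g_1$ on $L^2(\nu)$ has the $(2\ell+1)$-fold eigenvalues
$$\gamma_\ell=\frac{Q_\ell(1+n/k_0^2)}{2k_0^2},$$
where $Q_\ell$ is the Legendre function of the second kind. Then $\overline{g_1g_2}=\gamma_0^2$ and $\overline{g_1g_2g_3}=\sum_\ell(2\ell+1)\gamma_\ell^3$. Using $\partial_ng_i=-2g_i^2$, we reduce the cubic depletion to a single sum,
$$d_3=\partial_n\Big[\gamma_0^2-2\sum_{\ell\ge0}(2\ell+1)\gamma_\ell^3\Big]. \tag{32}$$

### B. Large correlation length

For $k_0\xi\to0$ we have $g_i\to1/(2n)$. Taking this limit in the coefficients gives
$$d=\frac{v^2}4+\frac{v^3}4+\cdots,\qquad f_n=\frac{v^2}3+\frac23\,\overline{\cos^2\theta}\;v^3+\cdots,\qquad\frac c{c_0}=1-\frac{v^2}6-\frac13\,\overline{\cos^2\theta}\;v^3+\cdots . \tag{33}$$

To find the angular average, fix the vertex at the angle $\theta$. The directions to the other two vertices are independent and axially symmetric about its radius vector. Let $q$ be the mean of the Legendre polynomial $P_2(t)$, with $t$ the cosine of the angle between one such direction and the inward radius. The addition theorem gives $\overline{\cos^2\theta}=\frac13+\frac23\overline{q^2}$.

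For the shell, $t$ has the density $2t$ on $[0,1]$, so $q=1/4$. For the ball, a vertex at radius $rk_0$ has
$$q(r)=\frac12\int_{-1}^1P_2(t)\Big(rt+\sqrt{1-r^2+r^2t^2}\Big)^3dt=\frac12-\frac{3(1-r^4)}{16r^2}+\frac{3(1-r^2)^3}{16r^3}\operatorname{artanh}r ,$$
and $3\int_0^1q^2r^2dr=\pi^2/7-31/24$. Thus
$$\overline{\cos^2\theta}=\frac38\quad\text{(shell)},\qquad\overline{\cos^2\theta}=\frac{2\pi^2}{21}-\frac{19}{36}\approx0.412\quad\text{(ball)}. \tag{34}$$

In this limit the second order is the same for all isotropic speckles, whereas the third order of $f_n$ and $c$ depends on the aperture. The ratio $f_n/d$ becomes $\frac43(1-v/4+\cdots)$ for the shell and $\frac43(1-0.176\,v+\cdots)$ for the ball.

### C. Small correlation length

Consider the ball speckle with $k_0\to\infty$. Averages containing all three $g_i$ are $O(k_0^{-6}\ln k_0)$, and $\overline{g_1^2g_2^2}=O(k_0^{-6})$. The leading cubic terms are $\overline{g_1^ag_2}$ with $a=2,3$, which are of order $k_0^{-5}$.

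As $g_1^a$ is integrable over all wave vectors, dominated convergence gives
$$\overline{g_1^ag_2}\sim\overline{g_1^a}\;\,\overline{k_2^{-2}} .$$
The distance $s$ of two random points in the unit ball has the density $3s^2-\frac94s^3+\frac3{16}s^5$ on $[0,2]$, so $\overline{k_2^{-2}}=9/(4k_0^2)$. Keeping the leading behavior of each coefficient and restoring $\xi$, we find
$$d\approx\frac{3\pi v^2}{4\sqrt2\,(k_0\xi)^3}\Big(1-\frac{9V_0}{\hbar^2k_0^2/2m}\Big),\qquad f_n\approx\frac43d,\qquad\frac c{c_0}\approx1+\frac56d . \tag{35}$$

The prefactor is the Huang-Meng depletion. Through third order, the relations of Refs. [1,2] thus survive with a renormalized disorder strength. Comparison with Eq. (33) shows that $d_3$ changes sign. At equal small $|V_0|$, a blue speckle depletes the condensate more than a red one when the grains are large, and less when they are small.

## VII. Summary and conclusion

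We have extended the second-order theory of a BEC in a 3d speckle to all orders and proved the remainder estimate (1) for the exact Gross-Pitaevskii ground state. The series for the wave function diverges factorially, but optimal truncation gives depletion, superfluid density and sound velocity with an error exponentially small in $gn/|V_0|$. For isotropic speckles we obtained the third order at any correlation length, with closed forms in both limits for the speckle of Ref. [4].

These are mean-field results, so quantum depletion is not included. The constant $B$ has not been optimized. The small parameter is $V_0/gn$, so the estimate does not cover the white-noise limit, in which this ratio diverges. At fixed correlation length we proved divergence only for the wave function. Whether the series for the averaged quantities then diverge as well, and whether they are Borel summable, is not decided here.
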